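\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathfrak X}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Metastability with a generic drift]{Metastability and time scales for parabolic equations with a generic drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\e$ solve $\partial_tu_\e=b\cdot\nabla u_\e+\e\Delta u_\e$ on the $d$-dimensional torus. We describe $u_\e$ at all exponentially long times for a generic vector field $b$. We assume neither a Gibbs structure, nor hyperbolicity, nor the finiteness condition of Freidlin and Wentzell. For $d\le3$ and $C^r$-generic $b$, $1\le r\le\infty$, there is a finite or infinite sequence of critical time scales, with distinct Arrhenius exponents. Each is the inverse of a real simple eigenvalue, and at each of them $u_\e$ is governed by a finite Markov chain in which exactly one well empties. In every dimension, the same holds for a $C^1$-generic $b$ whenever the equation has a first time scale. The main tool in high dimension is a connecting lemma with costs. It shows that, for $C^1$-generic $b$, the Freidlin--Wentzell estimate of hitting probabilities is valid at all subexponential times.
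\end{abstract}

\maketitle

\section{Introduction}

Fix a vector field $b$ on $\T=\R^d/\mathbb Z^d$, a continuous function $u_0$, and consider
\begin{equation}\label{pde}
\partial_tu_\e=L_\e u_\e,\qquad u_\e(0,\cdot)=u_0,\qquad L_\e=b\cdot\nabla+\e\Delta .
\end{equation}
For small $\e$ one expects the solution to be frozen over very long periods and to move only at certain exponentially large time scales. Landim, Lee and Seo \cite{LLS1,LLS2} found these scales, and the Markov chain which drives $u_\e$ at each of them, for drifts on $\R^d$ of the form $b=-(\nabla U+\ell)$. Here $U$ is a Morse function, and $\ell$ is divergence free and orthogonal to $\nabla U$.

Such drifts are very special. The theory of Freidlin and Wentzell \cite[Chapter 6]{FW} is more general, but it requires their Condition (A): all limit sets lie in finitely many compact sets, inside each of which one can travel at no cost. From dimension three on, this is not a generic property either. By Newhouse's theorem \cite{New} and suspension, there are open sets of smooth vector fields in which the generic one has infinitely many attracting cycles. This article asks what the solution of \eqref{pde} does for a generic drift.

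\subsection*{The hierarchy}
We show that for a generic drift in dimension $d\le3$ there are compact invariant sets $K_0,K_1,\dots$, probability measures $\pi^\e_k$ which concentrate on them, and time scales $\theta^{(k)}_\e$, $k\ge1$, such that
\[
\e\log\theta^{(k)}_\e\to D_k,\qquad D_1>D_2>\cdots>0,
\]
and, for $t>0$ and $x$ attracted by $K_k$,
\begin{equation}\label{intro}
u_\e(t\theta_\e^{(k)},x)=e^{-t}\pi^\e_k(u_0)+(1-e^{-t})\sum_{j<k}\omega^\e_{k,j}\,\pi^\e_j(u_0)+o(1),
\end{equation}
where $\omega^\e_{k,\cdot}$ is a probability vector. Nothing happens at the other exponential scales. The scales are numbered from the longest one, in the order opposite to \cite{LLS1}, because the sequence may be infinite. In that case the equation has no first time scale. In dimension $d\ge4$ we obtain the same description for a $C^1$-generic drift, provided only that a first time scale exists.

\subsection*{Comments on the proof}
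The large deviations upper bound concerns bounded time intervals. Without Condition (A), the diffusion might cross a barrier through a huge number of tiny fluctuations, and this bound does not control that event. We prove that a $C^1$-small change of the drift can perform all the tiny fluctuations of a path at once, at almost no extra cost for the large ones. A Baire argument then shows that generically they give no advantage. The towers and the two rounds of shortcuts in this construction follow Bonatti and Crovisier \cite{BC}, who build on Pugh \cite{Pugh} and Hayashi \cite{Hay}. The new point is the treatment of paths of positive action, whose number of costly pieces is unbounded. We also replace Pugh's algebraic lemma by a short variational argument, modelled on the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}.

A balance of fluxes then determines the logarithmic limit $W$ of the stationary density. Balance equations of this type were used by Puhalskii \cite{Puh} for a locally finite set of attractors. The function $W$ is only Lipschitz, but it can play the role of $U$. Energy estimates in the spirit of Holley, Kusuoka and Stroock \cite{HKS} identify the $D_k$ with the depths of its valleys. Finally, ties between depths are broken by changing the speed along the orbits.

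\subsection*{Background}
Under Condition (A), the exponents of the stationary measure and of the small eigenvalues are given by the graph formulas of \cite[Chapter 6]{FW}. See \cite{FK,IS} for parabolic equations and \cite{GH} for the relation with weak KAM theory. Sharp prefactors are known for Gibbs drifts \cite{LM,LLS1,LLS2}. Nectoux \cite{Nec} recently removed the condition $\nabla\cdot\ell=0$ for a double well. Kim and Lee \cite{KL} treat countably many metastable states, with applications to inclusion processes and one-dimensional diffusions. The geometric input we use in dimension three is due to Mather \cite{Mat} and to Fathi, Figalli and Rifford \cite{FFR}. For a $C^1$-generic drift with finitely many chain recurrence classes, Condition (A) follows from the connecting lemma of \cite{BC}. Our theorem places no restriction on the number of unstable classes.

\subsection*{Organization}
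Section \ref{s2} contains the statements. The connecting lemma is proved in Section \ref{s3}, and Section \ref{s4} deals with low dimensions. The potential $W$ is constructed in Section \ref{s5}, and the evolution is deduced from it in Section \ref{s6}. Ties are removed in Section \ref{s7}, and Section \ref{s8} assembles the proof. Two geometric lemmata are left to the appendices.

\section{Model and Main Results}\label{s2}

Let $\X^r$, $r\in\{1,2,\dots,\infty\}$, be the space of $C^r$ vector fields on $\T$. Fix $b\in\X^1$, with flow $\phi_t$. Let $X_t$ solve $dX_t=b(X_t)dt+\sqrt{2\e}\,d\mathsf B_t$. Its semigroup on $C(\T)$ is denoted by $P_t$, so that $u_\e(t)=P_tu_0$. Its stationary state is $\mu_\e=e^{-W_\e/\e}dx$. The eigenvalues of $-L_\e$, ordered by real part and repeated according to algebraic multiplicity, are $0=\lambda_0,\lambda_1,\dots$. We often omit $\e$ from the notation.

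We say that \eqref{pde} \emph{has a first time scale} if $\limsup_{\e\to0}\e\log\Re\lambda_k<0$ for only finitely many $k\geq 1$.

\subsection*{Quasi-potential and wells}
For $\delta\ge0$ and an absolutely continuous path $\gamma$ of finite duration, let
\[
I^\delta(\gamma)=\frac14\int\big(|\dot\gamma-b(\gamma)|-\delta\big)_+^2\,dt,\qquad V^\delta(x,y)=\inf\{I^\delta(\gamma):\gamma\text{ goes from $x$ to $y$}\}.
\]
The quasi-potential is $V=V_b=V^0$. Set also $V^-=\sup_{\delta>0}V^\delta\le V$. These functions satisfy the triangle inequality and are bounded by $C|x-y|$, so they are Lipschitz.

Let $F(x)=\{y:V(x,y)=0\}$. A \emph{well} is a non-empty set $K$ such that $F(x)=K$ for all $x\in K$. Attracting equilibria and attracting cycles are examples. By compactness and Zorn's lemma, every $F(x)$ contains a well. Let $\mc S$ be the closure of the union of all wells, and $\mc D(K)$ the set of points whose forward orbit converges to $K$.

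A function $f$ is \emph{dominated} if $f(y)-f(x)\le CV(x,y)$ for some $C$ and all $x,y$. A compact set $E$ is \emph{thin} if $(f-g)(E)$ has Lebesgue measure zero for all dominated $f,g$. We shall use two conditions:
\[
\text{(R)}\quad V^-=V;\qquad\qquad\text{(S)}\quad\mc S\text{ is thin}.
\]
Dominated functions are constant on each well, so (S) holds if there are finitely many wells.

\subsection*{Depths}
Let $W$ be a Lipschitz function on $\T$. Denote by $\Theta(x,y)$ the infimum of $\max_\gamma W$ over the continuous paths $\gamma$ from $x$ to $y$. A \emph{valley} is a connected component of a set $\{W<c\}$. A \emph{bottom} is a connected component of the set of minimizers of $W$ over a valley.

Choose a global minimizer $m_0$ of $W$ and set $D_0=\infty$. For $k\ge1$, let
\[
G_k(x)=\min_{j<k}\Theta(x,m_j)-W(x),\qquad D_k=\max G_k,
\]
and choose a maximizer $m_k$ of $G_k$. The sequence $D_k$ is non-increasing. It tends to $0$, since $|m_k-m_j|\ge D_k/C$ for $j<k$. Let $\mathfrak q=\sup\{k:D_k>0\}\le\infty$.

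Let $\Omega_k(h)$ be the component of $\{W<W(m_k)+h\}$ which contains $m_k$, and $\Omega_k=\Omega_k(D_k)$ for $k\le\mathfrak q$. For $k\ge1$ the function $G_k+W$ is constant on $\Omega_k$. Hence $m_k$ minimizes $W$ over $\Omega_k$, and so belongs to a bottom, denoted by $K_k$. We call $W$ \emph{non-degenerate} if, for each $k\le\mathfrak q$, all the admissible choices of $m_k$ lie in the same bottom. Here and below $k$ is finite. Finally, let $\pi^\e_k=\mu_\e(\,\cdot\,|\,\Omega_k)$.

\subsection*{Reduced model}
We say that $b$ has a \emph{simple hierarchy} if $W_\e$ converges uniformly to a non-degenerate $W$ and the following holds for every $k\le\mathfrak q$ and all small $\e$.

\begin{enumerate}
\item[(H1)] $K_k$ is a well, $\pi_k^\e$ concentrates on $K_k$, and $D_{k+1}<D_k$. If $k\ge1$, then $\lambda_k$ is real and algebraically simple, and $\theta^{(k)}_\e=1/\lambda_k$ satisfies $\e\log\theta^{(k)}_\e\to D_k$.

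\item[(H2)] There are continuous functions $h^\e_{k,0},\dots,h^\e_{k,k}\ge0$ with sum $1$ such that $h^\e_{k,j}\to1$ on $\mc D(K_j)$. With $\Pi_kf=\sum_{j\le k}h^\e_{k,j}\pi^\e_j(f)$, for each $s>D_{k+1}$ there is $c>0$ such that, in operator norm,
\[
\sup_{t\ge e^{s/\e}}\Big\|P_t-\Pi_0-\sum_{l=1}^ke^{-t/\theta^{(l)}_\e}(\Pi_l-\Pi_{l-1})\Big\|\le e^{-c/\e}.
\]

\item[(H3)] If $k\ge1$, there is a probability vector $(\omega^\e_{k,j})_{j<k}$ such that, for all $t>0$ and uniformly in $x$ and $\|u_0\|_\infty\le1$,
\[
u_\e(t\theta^{(k)}_\e,x)=\sum_{i,j\le k}h^\e_{k,i}(x)\,p^{(k)}_t(i,j)\,\pi_j^\e(u_0)+o(1).
\]
Here $p^{(k)}_t$ is the semigroup of the Markov chain for which $0,\dots,k-1$ are absorbing and $k$ jumps to $j$ at rate $\omega^\e_{k,j}$. In particular, \eqref{intro} holds.
\end{enumerate}

\begin{thm}\label{main}
\textup{(a)} Let $d\le3$ and $1\le r\le\infty$. Every drift in a residual subset of $\X^r$ has a simple hierarchy.

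\textup{(b)} Let $d$ be arbitrary. For every drift in a residual subset of $\X^1$, equation \eqref{pde} has a first time scale if and only if there are finitely many wells. In that case, and more generally if \textup{(S)} holds, the drift has a simple hierarchy.

In these hierarchies, $\mathfrak q+1$ is the number of wells if this number is finite, and $\mathfrak q=\infty$ otherwise.
\end{thm}

Thus $\mathfrak q=\infty$ for a generic drift in a Newhouse domain of $\X^r(\mathbb T^3)$. The next result requires no assumption on the wells.

\begin{thm}\label{robust}
In every dimension, \textup{(R)} holds on a residual subset of $\X^1$. For such a drift, if $t_\e\to\infty$ and $\e\log t_\e\to0$, then for all $x$ and all non-empty open sets $O$,
\[
\lim_{\e\to0}\e\log\PP_x[X_t\in O\text{ for some }t\le t_\e]=-\inf_{y\in O}V(x,y).
\]
\end{thm}

The link between the two theorems is the following criterion.

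\begin{thm}\label{crit}
Let $b\in\X^1$ satisfy \textup{(R)} and \textup{(S)}. Then $W_\e$ converges uniformly to a function $W$, and $\e\log\Re\lambda_k\to-D_k$ for $1\le k\le\mathfrak q$. If $W$ is non-degenerate, $b$ has a simple hierarchy.
\end{thm}

\subsection*{Comments and Remarks}
The wells and the exponents do not depend on $\e$, and no subsequence is extracted. On the other hand, we do not compute the prefactor of $\theta^{(k)}_\e$, and we do not claim that $\omega^\e_{k,j}$ or $\pi^\e_k$ converge. Exit laws oscillate with $\log\e$ already for planar systems with a repelling cycle \cite{Day}. If $K_k$ is a point, $\pi^\e_k(u_0)$ tends to the value of $u_0$ there, as in \cite{LLS1}. For $d\ge4$ we leave open the case $r\ge2$, and the case $r=1$ when (S) fails.

\section{A connecting lemma with costs}\label{s3}

This section proves the first assertion of Theorem \ref{robust}. Call $b$ \emph{elementary} if all its zeros and closed orbits are hyperbolic. By the Kupka--Smale theorem \cite{PM}, elementary fields are residual in every $\X^r$. They have finitely many zeros, and finitely many closed orbits of period below any given bound.

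\begin{prop}\label{connect}
Let $d\ge2$, let $b\in\X^\infty$ be elementary, $x,y\in\T$ and $\eta>0$. There is $b'\in\X^\infty$ such that $\|b'-b\|_{C^1}\le\eta$ and $V_{b'}(x,y)\le V_b^-(x,y)+\eta$.
\end{prop}

Let $m=d-1$. A \emph{tube} of length $N$ is an embedding $\Psi\colon\overline U\times[0,N]\to\T$ such that $\partial_t\Psi=b(\Psi)$, where $U\subset\R^m$ is an open ball. Its \emph{base} is $\Psi(U\times\{0\})$. Let $\mathsf p$ be the orthogonal projection onto $b^\perp$, and $\mathbb A(z,t)=\mathsf p\,\partial_z\Psi(z,t)$. The tube is \emph{narrow} if $|\mathbb A(z,t)v|\le2|\mathbb A(z',t)v|$ for all $z,z',t,v$.

\begin{proof}[Proof of Proposition \ref{connect}]
Fix $\Lambda\ge2$ with $48e^{2\|Db\|_\infty}/\Lambda\le\eta/2$. Let $M=M(m)$ be the constant of Step 2, and fix an integer $N\ge3m\Lambda(2\Lambda+1)^{2M}$. Let $H$ be given by Lemma \ref{tower}.

Surround the zeros and the closed orbits of period at most $H$ by open sets $Z_1,\dots,Z_p$ with disjoint closures. Take them so small that any two points of the same $\overline{Z_i}$ are joined by a path, called a \emph{junction}, of duration at most $H+2$ and action at most $\eta/(3p)$. Apply Lemma \ref{tower} to $E=\T\setminus\bigcup Z_i$. By transversality and compactness, there are $T_0$ and compact subsets of the bases, called \emph{cores}, such that the orbit of each point of $E$ meets a core at a time in $[1/T_0,T_0]$.

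In each tube, fix $z_0\in U$ and apply Lemma \ref{ell} to the norms $|v|_k=|\mathbb A(z_0,k)v|$, $1\le k\le N$. This gives norms $\|\cdot\|$, $\|\cdot\|_k$ and matrices $Q_k$. Below, $n$ is a large integer. The constants $C,C_1$ depend on the objects chosen so far, but not on $n$.

\smallskip\noindent\emph{Step 1: paid and free pieces.}
Let $\delta=4^{-n}$, and take a path $\gamma$ from $x$ to $y$ with $I^\delta(\gamma)\le V^-(x,y)+\eta/3$. Follow $\gamma$. Each time it meets a set $\overline{Z_i}$, replace its part up to the last visit to this set by a junction. There remain at most $p+1$ arcs of $\gamma$, all in $E$. Cut each of them into unit time intervals and one shorter remainder. Let $\sigma_i$ be the $L^2$ norm of $(|\dot\gamma-b(\gamma)|-\delta)_+$ on the $i$-th interval.

The dyadic numbers $a\le\sigma_i$ add up to at most $2\sigma_i$. Hence some $a\in\{2^{-n-1},\dots,2^{-2n}\}$ satisfies
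\begin{equation}\label{pigeon}
\sum_{i:\,\sigma_i\ge a}a\,\sigma_i\le\frac2n\sum_i\sigma_i^2\le\frac Cn .
\end{equation}
Note that $\delta\le a$. Call an interval \emph{heavy} if it is a remainder or if $\sigma_i\ge a$. A \emph{run} is a maximal block of consecutive intervals of an arc which are not heavy. On each interval of a run, $\|\dot\gamma-b(\gamma)\|_{L^2}\le2a$.

Consider a run $[t_0,t_*]$ longer than $T_0+1$. As long as $t_j\le t_*-T_0-1$, choose $\tau_j\in[1/T_0,T_0]$ such that $q_{j+1}=\phi_{\tau_j}(\gamma(t_j))$ lies in a core, and set $t_{j+1}=t_j+\tau_j$. Let $J$ be the last index, so that $1\le t_*-t_J\le T_0+1$. By Gronwall's inequality, $|q_j-\gamma(t_j)|\le Ca$. Hence $\gamma(t_j)=\phi_s(q_j')$ for some $q'_j$ in the same base as $q_j$, with $|s|+|q_j'-q_j|\le Ca$. For large $n$, the orbit of $q_j'$ therefore reaches $q_{j+1}$ at a positive time.

Replace the run by three pieces:
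\begin{itemize}
\item the orbit segment from $\gamma(t_0)$ to $q_1$;
\item the \emph{broken orbit} which, for $1\le j<J$, jumps from $q_j$ to $q_j'$ and flows to $q_{j+1}$;
\item the path $\gamma(t)+(1+t_J-t)_+(q_J-\gamma(t_J))$, $t_J\le t\le t_*$.
\end{itemize}
We obtain a chain from $x$ to $y$. Its pieces other than the broken orbits are called \emph{paid}. If $\|b'-b\|_\infty\le Ca$, their total action with respect to $b'$ is at most
\begin{equation}\label{paid}
\frac\eta3+Ca+\frac14\sum_{i\text{ heavy}}(\sigma_i+Ca)^2+Ca^2\,\#\{\text{runs}\}\le V_b^-(x,y)+\frac{2\eta}3+\frac Cn .
\end{equation}
We used \eqref{pigeon} and the fact that every run is followed by a heavy interval, possibly empty.

The tubes are disjoint, so a broken orbit which enters a tube crosses it entirely, unless it ends on the base. A crossing of $\Psi(U\times[0,N])$, together with the jump which may precede it, is called a \emph{passage}. It has an entry $z\in U$ and an exit $z'\in U$. Either $z'=z$, or $z$ is in the core and $\|z'-z\|\le Ca$. In both cases
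\[
\|z'-z\|\le\ell(z):=C_1a\operatorname{dist}(z,U^c),
\]
where the distance refers to $\|\cdot\|$. We may assume $C_1a\le1/100$.

\smallskip\noindent\emph{Step 2: first shortcuts.}
In coordinates orthonormal for $\|\cdot\|$, partition $U$ into the maximal dyadic cubes $R$ with $\operatorname{diam}R\le\inf_R\ell$. Then $\ell(z)/3\le\operatorname{diam}R\le\ell(z)$ for $z\in R$. Hence the ball of center $z$ and radius $8\ell(z)$ meets at most $M=M(m)$ cubes.

If two passages of the chain have their entries in the same cube, delete everything between them and merge them, keeping the entry of the earlier and the exit of the later. This can only remove paid pieces. Repeat until all entries lie in different cubes. The exit of a passage is still within $\ell(z'')$ of a point $z''$ of the cube of its entry, so now $\|z'-z\|\le3\ell(z)$.

Give each passage the intermediate points $c_k=z+(Q_1+\dots+Q_k)(z'-z)$, $0\le k\le N$. By Lemma \ref{ell}, $c_0=z$, $c_N=z'$, and
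\begin{equation}\label{steps}
\|c_k-z\|\le3\ell(z),\qquad\|c_k-c_{k-1}\|_k\le3m\ell(z)/N .
\end{equation}

\smallskip\noindent\emph{Step 3: second shortcuts.}
Fix a tube and a level $k\ge1$. Attach to each passage the closed $\|\cdot\|_k$-ball of center $c_{k-1}$ and radius $3m\ell(z)/N$. As long as the $\Lambda$-dilates of two balls meet, replace both balls by the $(2\Lambda+1)$-dilate of the larger one, which contains them.

A ball which has absorbed $w$ passages is centered at the point $c_{k-1}$ of one of them, with entry $z$ say. Its radius is at most $(2\Lambda+1)^{w-1}3m\ell(z)/N$. If $w\le2M$, this is at most $\ell(z)/\Lambda$. By \eqref{steps} and $\|\cdot\|\le\|\cdot\|_k$, the entry $\tilde z$ of any absorbed passage then satisfies $\|\tilde z-z\|\le3\ell(\tilde z)+4\ell(z)$. Thus $\|\tilde z-z\|\le8\ell(z)$, and $w\le M$. By induction, $w\le M$ throughout the procedure. At its end, the $\Lambda$-dilates of the balls of level $k$ are disjoint and contained in $U$.

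Construct these balls for all tubes and all levels, and keep them fixed. For each passage and each $k$, the points $c_{k-1},c_k$ lie in one ball of level $k$. Suppose that two passages use the same ball of level $k$. Delete everything between them and merge them, keeping $c_0,\dots,c_{k-1}$ from the earlier and $c_k,\dots,c_N$ from the later. The previous property is preserved. After finitely many merges, each ball is used by at most one passage.

\smallskip\noindent\emph{Step 4: the perturbation.}
Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, with $|\chi'|\le3$. In each tube let
\[
v_k(z)=\sum\chi\Big(\frac{\|z-o\|_k}{\Lambda\varrho}\Big)(c_k-c_{k-1}).
\]
The sum runs over the passages, and $o,\varrho$ are the center and radius of the ball used at level $k$. The field $v_k$ is $(6/\Lambda)$-Lipschitz for $\|\cdot\|_k$, is bounded by $Ca$, and its time-one map sends $c_{k-1}$ to $c_k$.

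Take $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le2$ and integral $1$. Set $v(z,t)=\sum_k\beta(t-k+1)v_k(z)$. The field $(v,1)$ carries $(c_0,0)$ to $(c_N,N)$ for every passage. Its image under $\Psi$ is $b+Y$, where $Y=\partial_z\Psi\,v$. Define
\[
b'=(1-\varsigma)(b+Y),\qquad\varsigma=Y\cdot b/|b|^2,
\]
in the tubes, and $b'=b$ elsewhere. Since $b'$ has the same oriented orbits as $b+Y$, the broken orbits of the chain may be replaced by orbits of $b'$ with the same endpoints.

We have $b'-b=\mathbb Av-\varsigma Y$, $|v|+|\partial_tv|\le Ca$ and $|\partial_zv|\le C$. Moreover, the differential of the coordinate $z$ is $\mathbb A^{-1}\mathsf p$. Therefore
\[
|b'-b|\le Ca,\qquad D(b'-b)=\mathbb A\,(\partial_zv)\,\mathbb A^{-1}\mathsf p+O(a).
\]
As $D\phi_t$ preserves $b$, $\mathbb A(z,t)=\mathsf p\,D\phi_{t-t'}\,\mathbb A(z,t')$. Since the tube is narrow, for $t\in[k-1,k]$ the norms $|\mathbb A(z,t)\cdot|$ and $|\cdot|_k$ agree up to a factor $2e^{\|Db\|_\infty}$. The main term of $D(b'-b)$ thus has norm at most $48e^{2\|Db\|_\infty}/\Lambda\le\eta/2$. For large $n$, this bound and \eqref{paid} prove the proposition.
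\end{proof}

\begin{proof}[Proof that \textup{(R)} is generic in $\X^1$]
The case $d=1$ is contained in Proposition \ref{three}. Fix $x,y$, and let $g(b)=V_b(x,y)$, $g^-(b)=V^-_b(x,y)$. The function $g$ is upper semicontinuous, as an infimum of continuous functions. The function $g^-$ is lower semicontinuous, because $V^{\delta/2}_{b'}\ge V^\delta_b$ when $\|b'-b\|_\infty\le\delta/2$. Hence $\{g-g^-\ge c\}$ is closed for $c>0$.

Suppose that this set contains a non-empty open set $\mc U$. The non-empty open set $\mc U\cap\{g<\inf_{\mc U}g+c/3\}$ contains a smooth elementary $b$. Proposition \ref{connect} gives $b'\in\mc U$ with $g(b')\le g(b)-2c/3<\inf_{\mc U}g$, which is absurd. To conclude, let $c$ and $(x,y)$ run through countable dense sets.
\end{proof}

The argument also shows that the set $\mc R$ of drifts satisfying (R) is a $G_\delta$.

\section{Dimension at most three}\label{s4}

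In low dimension no perturbation is needed.

\begin{prop}\label{three}
If $d\le3$, every elementary $b\in\X^1$ satisfies \textup{(R)} and \textup{(S)}.
\end{prop}

\begin{proof}
Let $\mc A=\{x:V(\phi_tx,\phi_sx)=0\text{ for all }s,t\in\R\}$. This compact invariant set contains all $\omega$-limit sets. A point $x$ of a well lies on arbitrarily long loops of arbitrarily small action: flow, then come back. The final part of such a loop follows the backward orbit of $x$. Hence wells are invariant and contained in $\mc A$. In particular $\mc S$ is invariant and $\mc S\subset\mc A$; this is true in any dimension.

For $x\in\mc A$ we have Mather's estimate
\begin{equation}\label{quad}
V(x,y)+V(y,x)\le V(\phi_{-1}x,y)+V(y,\phi_1x)\le C|x-y|^2 .
\end{equation}
The last bound follows by adding an affine correction to an orbit segment of duration one.

We show that $\mc A$ is thin, which gives (S). For smoother drifts this is a consequence of \cite[Theorem 1.1]{FFR}. Let $\Xi$ be a difference of dominated functions. It is constant on the closure of each orbit of $\mc A$, so each value in $\Xi(\mc A)$ is taken on a minimal set. Zeros and closed orbits account for countably many values. Any other minimal set contains a recurrent non-periodic orbit. It thus has infinitely many points in some member $\Sigma$ of a fixed countable family of flat $(d-1)$-dimensional cubes.

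Cut $\Sigma$ into $n^{d-1}$ equal closed cubes $R$, and let $N_n(c)$ be the number of those for which $c\in\Xi(R\cap\mc A)$. By \eqref{quad}, $\int N_n(c)\,dc\le Cn^{d-3}\le C$. If $c$ is taken at infinitely many points of $\Sigma\cap\mc A$, then $N_n(c)\to\infty$. By Fatou's lemma, such values form a null set.

We turn to (R). Fix $x,y$, $\eta>0$, and let $f=V(x,\cdot)$. As $f(\mc A)$ is compact and null, $(0,f(y))\setminus f(\mc A)$ contains finitely many disjoint closed intervals $J_i$ of total length at least $f(y)-\eta$. The compact set $E=f^{-1}(\bigcup J_i)$ contains no forward orbit. So there are $T,c>0$ such that, for small $\delta$, every path of duration $T$ in $E$ has $I^\delta\ge c$. Paths in $E$ with $I^\delta\le f(y)+1$ therefore have duration at most some $T'$ independent of $\delta$. For them, $\sqrt{I^\delta}\ge\sqrt{I^0}-\delta\sqrt{T'}$.

Every path from $x$ to $y$ contains disjoint subpaths which cross the sets $f^{-1}(J_i)$ upwards, and these have $I^0\ge|J_i|$. Letting $\delta\to0$ gives $V^-(x,y)\ge f(y)-\eta$.
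\end{proof}

\section{The stationary potential}\label{s5}

In this section we prove that $W_\e$ converges under (R) and (S), and that the bottoms of the limit are wells.

After space and time are rescaled by $\e$, the operator $L_\e$ and its adjoint are uniformly elliptic with bounded coefficients. Harnack's inequality and interior gradient estimates yield
\begin{equation}\label{grad}
|\nabla W_\e|\le C,\qquad|\nabla P_tf|\le C\|f\|_\infty/\e\quad(t\ge\e).
\end{equation}
Hence $(W_\e)$ is relatively compact as $\e\to0$, and its limit points are Lipschitz with minimum $0$.

We use the standard lower bound \cite[Chapters 3--5]{FW}. Given a path $\gamma$ of duration $T$ from $x$ to $y$, a neighborhood $O$ of $y$ and $\eta>0$,
\begin{equation}\label{lower}
\PP_{x'}[X_T\in O]\ge e^{-(I^0(\gamma)+\eta)/\e}
\end{equation}
for all $x'$ near $x$ and all small $\e$. Condition (R) provides the matching upper bound over long times.

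\begin{lem}\label{upper}
Assume \textup{(R)}. For every $\eta>0$ there is $\kappa\in(0,\eta)$ such that, for small $\e$, all $x$ and all $s\ge0$,
\[
\PP_x\Big[\sup_{t\le e^{\kappa/\e}}V(x,X_t)\ge s\Big]\le e^{-(s-\eta)/\e}.
\]
\end{lem}

\begin{proof}
Since $V$ is bounded, it suffices to treat one value $s>5\eta$, with $5\eta$ in place of $\eta$. Let $\xi_i(t)=\sqrt{2\e}(\mathsf B_{i+t}-\mathsf B_i)$, $0\le t\le1$. We claim that there is $a>0$ with the following property. If $g_i\in H^1$, $g_i(0)=0$ and $\|\xi_i-g_i\|_\infty\le a$ for all $i\le t$, then
\begin{equation}\label{det}
V(x,X_t)\le\frac14\sum_i\|\dot g_i\|_{L^2}^2+\eta .
\end{equation}
Indeed, the solution of $\dot y=b(y)+\dot g_i$, $y(0)=X_i$, stays within $Ca$ of $X_{i+\cdot}$. After an affine correction it ends at $X_{i+1}$ and satisfies $|\dot y-b(y)|\le|\dot g_i|+Ca$. Thus $V^{Ca}(x,X_t)\le\frac14\sum\|\dot g_i\|^2_{L^2}+Ca$. By (R) and Dini's theorem $V^\delta\to V$ uniformly, and the claim follows.

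There is $c>0$ such that $\PP[\|\xi_i\|_\infty>a]\le e^{-c/\e}$. Fix an integer $l\ge s/c$, let $\kappa=\eta/(2l)$, and consider the indices $i\le e^{\kappa/\e}$. They have at most $e^{\eta/\e}$ subsets of size $l$. For a given subset, the probability that $\|\xi_i\|_\infty>a$ for all its elements is at most $e^{-s/\e}$. By Schilder's theorem, the probability that the corresponding $l$-tuple of paths is farther than $a$ from all tuples with $\frac14\sum\|\dot g_i\|^2_{L^2}\le s-2\eta$ is at most $e^{-(s-3\eta)/\e}$.

Outside all these events, choose $l$ indices which include those with $\|\xi_i\|_\infty>a$, and take $g_i=0$ for the others. Then \eqref{det} gives $V(x,X_t)\le s-\eta$.
\end{proof}

The second assertion of Theorem \ref{robust} follows from \eqref{lower} and Lemma \ref{upper}.

A \emph{cut} is a partition of $\mc S$ into two non-empty compact sets $A,B$. Both are invariant, since orbits are connected. Let
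\[
\Phi(A,B)=\min_{x\in A,\,y\in B}\{W(x)+V(x,y)\}.
\]

\begin{lem}\label{balance}
Assume \textup{(R)}, and let $W$ be a limit point of $W_\e$. For all $x,y$ and all cuts,
\begin{gather}
W(y)\le\Theta(x,y)\le W(x)+V(x,y),\label{dom}\\
W(y)=\min_{z\in\mc S}\{W(z)+V(z,y)\},\label{source}\\
\Phi(A,B)=\Phi(B,A).\label{cut}
\end{gather}
\end{lem}

\begin{proof}
Stationarity and \eqref{lower} give $W(y)\le W(x)+V(x,y)$. Applied along a nearly optimal path, this gives \eqref{dom}.

Fix $\eta>0$, and take $\kappa$ from Lemma \ref{upper}. Let $\mc N$ be the $\eta$-neighborhood of $\mc S$, and $\tau$ the first integer $n\ge1$ with $X_n\in\mc N$. Every $F(x)$ meets the invariant set $\mc S$. By \eqref{lower} and compactness, $\inf_x\PP_x[\tau\le T]\ge e^{-\kappa/(2\e)}$ for some fixed $T$. Hence $\sup_x\mathbb E_x[\tau;\tau>e^{\kappa/\e}]$ is smaller than any exponential $e^{-C/\e}$.

Let $O$ be the ball of center $y$ and radius $\eta$. Insert Lemma \ref{upper} in Kac's formula
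\[
\mu_\e(O)=\int_{\mc N}\mathbb E_x\Big[\sum_{0\le n<\tau}\mathbf 1\{X_n\in O\}\Big]\mu_\e(dx).
\]
This yields $W(y)\ge\min_{z\in\mc S}\{W(z)+V(z,y)\}-C\eta$, and \eqref{source} follows.

For small $\eta$, $\mc N$ is the disjoint union of the neighborhoods $\mc N_A,\mc N_B$ of $A,B$. The restriction of $\mu_\e$ to $\mc N$ is invariant for the chain of successive returns. Hence
\[
\mc J:=\PP_{\mu_\e}[X_0\in\mc N_A,\ X_\tau\in\mc N_B]
\]
is symmetric in $A$ and $B$. By Lemma \ref{upper}, $\mc J\le e^{-(\Phi(A,B)-C\eta)/\e}$.

Conversely, by stationarity, $\PP_{\mu_\e}[X_0\in\mc N_A,X_T\in\mc N_B]\le T\mc J$ for every integer $T$. Extend a nearly optimal path from $A$ to $B$ along the flow until its duration is an integer. Then \eqref{lower} gives $\mc J\ge e^{-(\Phi(A,B)+C\eta)/\e}$. This proves \eqref{cut}.
\end{proof}

A point $z$ which attains the minimum in \eqref{source} is called a \emph{source} of $y$.

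\begin{prop}\label{limit}
Under \textup{(R)} and \textup{(S)}, $W_\e$ converges uniformly, and every bottom of the limit is a well.
\end{prop}

\begin{proof}
Let $W,W'$ be limit points, with cut functions $\Phi,\Phi'$, and let $\Xi=W'-W$. Suppose that $\Xi$ is not constant on $\mc S$. By (S) there is $t\notin\Xi(\mc S)$ such that $A=\mc S\cap\{\Xi<t\}$ and $B=\mc S\cap\{\Xi>t\}$ form a cut. Then
\begin{equation}\label{contra}
\Phi'(A,B)<\Phi(A,B)+t=\Phi(B,A)+t<\Phi'(B,A),
\end{equation}
which contradicts \eqref{cut}. So $\Xi$ is constant on $\mc S$, and everywhere by \eqref{source}. The constant is $0$ because $\min W=\min W'$.

Let $K$ be a bottom, at height $c$. Lowering the level of its valley $\Omega$, we may assume that this level is not in $W(\mc S)$. Then $\mc C=\mc S\cap\Omega$ is open and closed in $\mc S$. The closures of the valleys containing $K$ decrease to $K$ as their level decreases to $c$. By \eqref{dom}, for $y\in K$, the set $F(y)$ and the sources of $y$ are thus contained in $K$. In particular $V(z,y)=0$ for a source $z$ of $y$.

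It remains to show that $f=V(x,\cdot)$ vanishes on $K$ when $x\in K$. If it does not, connectedness and (S) give $y\in K$ with $t=f(y)\notin f(\mc S)$. Let $A=\mc C\cap\{f<t\}$ and $B=\mc S\setminus A$. A source of $y$ lies in $B$, and a well contained in $F(y)$ lies in $A$. So $\Phi(B,A)\le c$.

By \eqref{cut}, there are $z\in A$, $z'\in B$ with $W(z)+V(z,z')\le c$. As $W(z)\ge c$, we get $V(z,z')=0$. Hence $z'\in\mc C$ and $f(z')<t$, which contradicts $z'\in B$.
\end{proof}

\section{Local ergodicity and proof of Theorem \ref{crit}}\label{s6}

The next proposition states that between two depths the semigroup is almost a projection. It only assumes that $W_\e\to W$ uniformly, possibly along a sequence. We write $a\lesssim a'$ if $a\le e^{o(1)/\e}a'$. We write $\approx$ for equality up to an error of norm at most $e^{-c/\e}$, for some $c>0$.

\begin{prop}\label{proj}
Let $D_{k+1}<s<D_k$ and $T=e^{s/\e}$. There are probability measures $\nu_0,\dots,\nu_k$ and continuous functions $h_0,\dots,h_k\ge0$ with sum $1$ such that $\nu_i(h_j)\approx\delta_{ij}$ and, uniformly for $t\in[T,2T]$,
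\begin{equation}\label{PT}
P_t\approx\Pi,\qquad\text{where }\ \Pi f=\sum_{j\le k}h_j\,\nu_j(f).
\end{equation}
Moreover, $T\Re\lambda_k\to0$ and $T\Re\lambda_{k+1}\to\infty$. The spectral projection $\mathsf E_k$ of $\lambda_0,\dots,\lambda_k$ satisfies $\mathsf E_k\approx\Pi$, and $P_t(1-\mathsf E_k)\approx0$ uniformly for $t\ge T$.
\end{prop}

\begin{proof}
Fix $\eta>0$ with $D_{k+1}+8\eta<s<D_k-8\eta$. For $j\le k$, the valley $\Omega_j(D_k)$ contains no $m_i$ with $i\le k$, $i\ne j$. For $i<j$ this follows from $D_j\ge D_k$. For $i>j$, we would otherwise have $D_i\le\Theta(m_i,m_j)-W(m_i)<D_k$. Since two valleys are nested or disjoint, these $k+1$ valleys are disjoint.

\smallskip\noindent\emph{Step 1: inside a valley.}
Fix $j\le k$ and let $\overline W=W-W(m_j)$. Take a smooth $\zeta\colon\T\to[0,1]$ equal to $1$ on $\Omega_j(s+4\eta)$. Choose its support so close to this set that it lies in $\Omega_j(D_k)$, and that $\overline W>s+3\eta$ on the rest of the support. Let $\nu_j=\zeta\mu_\e/\mu_\e(\zeta)$. Its density is $\zeta e^{-(\overline W+o(1))/\e}$.

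By stationarity, $\int\zeta L_\e f\,d\mu_\e=\int f\,[\e\Delta\zeta-(2\nabla W_\e+b)\cdot\nabla\zeta]\,d\mu_\e$. Thus, by \eqref{grad},
\[
|\nu_j(L_\e f)|\lesssim e^{-(s+3\eta)/\e}\|f\|_\infty .
\]
Let $\|u_0\|_\infty\le1$ and $u=u_\e$. Recall that $\partial_tu^2=L_\e u^2-2\e|\nabla u|^2$. On $[0,2T]$, and up to errors $\lesssim e^{-3\eta/\e}$, it follows that $\nu_j(u(t))$ is constant and $\nu_j(u(t)^2)$ is non-increasing. It also follows that $\nu_j(|\nabla u(t_0)|^2)\lesssim1/T$ for some $t_0\le T/4$.

Let $E$ be the compact set of points of $\Omega_j(s+4\eta)$ where $\overline W\le3\eta$. Since $G_{k+1}\le D_{k+1}$, each point of $E$ is joined to some $m_i$, $i\le k$, inside $\{\overline W<D_{k+1}+4\eta\}$. Necessarily $i=j$. So there is a connected smooth domain $O$ with $E\subset O\subset\Omega_j(D_{k+1}+4\eta)$.

Let $\bar u$ be the Lebesgue average of $u(t_0)$ on $O$. By Poincar\'e's inequality,
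\[
\int_O|u(t_0)-\bar u|^2dx\lesssim e^{(D_{k+1}+4\eta-s)/\e}\le e^{-4\eta/\e}.
\]
As $\nu_j(E^c)\lesssim e^{-3\eta/\e}$, the $\nu_j$-variance of $u(t_0)$ is $\lesssim e^{-3\eta/\e}$. The same bound then holds for all $t\in[T/4,2T]$. For these $t$ we get $\int_{\Omega_j(\eta)}|u(t)-\nu_j(u_0)|^2dx\lesssim e^{-2\eta/\e}$. By \eqref{grad},
\begin{equation}\label{flat}
u(t,x)\approx\nu_j(u_0)\qquad\text{uniformly on compact subsets of }\Omega_j(\eta).
\end{equation}

\smallskip\noindent\emph{Step 2: hitting the valleys.}
Let $\mc B_j\subset\Omega_j(\eta)$ be a small closed ball centered at $m_j$, and $\tau$ the hitting time of $\mc B=\bigcup_{j\le k}\mc B_j$. Each $x$ has a neighborhood $O_x$ on which $W\ge W(x)-\eta$. If $O_x$ is small, it lies together with some $m_j$ in a connected smooth domain on which $W\le W(x)+D_{k+1}+\eta$. Cover $\T$ by finitely many $O_x$, and use Poincar\'e's inequality in the corresponding domains. For $f\in H^1$ vanishing on $\mc B$, we obtain
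\[
\mu_\e(f^2)\lesssim e^{(D_{k+1}+2\eta)/\e}\mu_\e(|\nabla f|^2).
\]

The function $v(t,x)=\PP_x[\tau>t]$ satisfies $\frac d{dt}\mu_\e(v^2)=-2\e\mu_\e(|\nabla v|^2)$. Hence $\mu_\e(v(T/4))$ is smaller than any exponential. The function $P_{T/4}v(T/4)$ has the same integral and dominates $v(T/2)$. By \eqref{grad}, $\sup_xv(T/2,x)\approx0$.

Let $h_j(x)=\PP_x[X_\tau\in\mc B_j]$. The strong Markov property and \eqref{flat} give \eqref{PT}.

\smallskip\noindent\emph{Step 3: the spectrum.}
Take continuous $f_j$ with $|f_j|\le1$ and $\nu_i(f_j)=\delta_{ij}$, so that $\Pi f_j=h_j$. From $P_T^2=P_{2T}$ we get $\Pi^2\approx\Pi$. Applying this to $f_j$ and evaluating at $m_i$ gives $\nu_i(h_j)\approx\delta_{ij}$. Correcting $\Pi$ by the inverse of this matrix, we see that $P_T$ is exponentially close to a projection of rank $k+1$ and bounded norm.

The non-zero eigenvalues of the compact operator $P_T$ are the numbers $e^{-\lambda_iT}$. By the Neumann series for the resolvent and the Riesz formula, $k+1$ of them tend to $1$ and the others tend uniformly to $0$. For the same reason, $\mathsf E_k\approx\Pi\approx P_T$. Finally, for $t\ge T$,
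\[
\|P_t(1-\mathsf E_k)\|\le\|P_T(1-\mathsf E_k)\|=\|(P_T-\mathsf E_k)(1-\mathsf E_k)\|\approx0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Proposition \ref{limit}, $W_\e\to W$ and the sets $K_k$ are wells. Let $s>0$ be different from all the depths. By Proposition \ref{proj}, for $j\ge1$ and small $\e$,
\begin{equation}\label{eig}
\Re\lambda_j\le e^{-s/\e}\ \text{ if }s<D_j,\qquad\Re\lambda_j\ge e^{-s/\e}\ \text{ if }s>D_j .
\end{equation}
This proves the first assertion.

Assume that $W$ is non-degenerate, and let $1\le k\le\mathfrak q$. If $D_{k+1}=D_k$, then $m_{k+1}$ maximizes $G_k$. It thus lies in $K_k$, where $G_{k+1}=0$, which is absurd. Hence $D_{k+1}<D_k$. By \eqref{eig}, no other eigenvalue, counted with multiplicity, has the same real part as $\lambda_k$. So $\lambda_k$ is simple, and it is real because the spectrum is invariant under conjugation.

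For $j\le\mathfrak q$, non-degeneracy also gives $W>W(m_j)$ on $\overline{\Omega_j}\setminus K_j$. Thus $\pi_j^\e$ concentrates on $K_j$, and $\nu_j\approx\pi^\e_j$ in total variation. This proves (H1).

Let $h_{k,j}$ be the functions of Proposition \ref{proj} for one fixed $s\in(D_{k+1},D_k)$. Then $\Pi_k\approx\mathsf E_k$, and $\mathsf E_k$ does not depend on $s$. The estimate in (H2) now follows from the identity
\[
P_t=\mathsf E_0+\sum_{l=1}^ke^{-\lambda_lt}(\mathsf E_l-\mathsf E_{l-1})+P_t(1-\mathsf E_k).
\]
By \eqref{flat} and \eqref{PT} applied to $f_j$, $h_{k,j}\approx1$ near $K_j$, and $h_{k,j}\approx P_{T+t}f_j\approx P_th_{k,j}$ for fixed $t$. Since $X_t\to\phi_t(x)$ in probability, $h_{k,j}(x)\to1$ for $x\in\mc D(K_j)$.

Finally, $\mathsf E_{k-1}=\mathsf E_k\mathsf E_{k-1}$. Thus (H2) yields
\[
P_{t\theta^{(k)}_\e}=\Pi_k\big[e^{-t}+(1-e^{-t})\Pi_{k-1}\big]+o(1).
\]
As $\pi^\e_i(h_{k-1,j})\approx\delta_{ij}$ for $i<k$, this is (H3) with $\omega^\e_{k,j}=\pi^\e_k(h_{k-1,j})$.
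\end{proof}

\begin{lem}\label{count}
Assume \textup{(R)}, and that there are at least $n+1$ wells, $n\ge1$. Then there is $\kappa>0$ such that $D_n\ge\kappa$ for every limit point of $W_\e$, and $\limsup_{\e\to0}\e\log\Re\lambda_n\le-\kappa$.
\end{lem}

\begin{proof}
Take $z_0,\dots,z_n$ in different wells. For small $\eta$ the sets $E_i=\{V(z_i,\cdot)\le2\eta\}$ are disjoint. Let $f_j$ be continuous and equal to $\delta_{ij}$ on $E_i$. By Lemma \ref{upper}, the matrix $(P_tf_j(z_i))$ tends to the identity, uniformly for $t\le e^{\kappa/\e}$.

If $D_n<\kappa$, choose $s\in(D_n,\kappa)$ which is not a depth. By \eqref{PT}, this matrix is then close, at time $e^{s/\e}$, to one of rank at most $n$. This is impossible. The last assertion follows from \eqref{eig} along subsequences.
\end{proof}

\section{Removing ties}\label{s7}

The aim of this section is the following statement, valid in every dimension.

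\begin{prop}\label{ties}
The drifts which satisfy \textup{(R)} and \textup{(S)} and have a degenerate potential $W$ form a meager subset of $\X^r$.
\end{prop}

\subsection*{Deepening one valley}
Let $b$ satisfy (R) and (S), and let $K$ be a bottom. Denote by $\Omega(c)$ the component of $\{W<c\}$ which contains $K$. There are levels $c_0<c_1$, above $W(K)$ and arbitrarily close to it, such that
\[
[c_0,c_1]\cap W(\mc S)=\varnothing,\qquad\mc C:=\mc S\cap\Omega(c_0)=\mc S\cap\Omega(c_1).
\]
Indeed, $W(\mc S)$ is compact and null. On a closed interval disjoint from it, the increasing map $c\mapsto\mc S\cap\Omega(c)$ takes finitely many values, by compactness.

Let $\Omega=\Omega(c_1)$ and $w=c_1-c_0$. Let $\psi\colon\T\to[0,1]$ be smooth, supported in $\Omega\cap\{W>c_0\}$, and equal to $1$ on $\Omega\cap\{c_0+w/8\le W\le c_1-w/8\}$. It can be chosen in a countable family which does not depend on $b$.

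\begin{lem}\label{deep}
Let $a>0$ and $\alpha=(e^a-1)w$. Suppose that $b'=e^{a\psi}b$ satisfies \textup{(R)}. Then it satisfies \textup{(S)}. If $W'$ is its potential plus a suitable constant, and $\Xi=W'-W$, then
\[
\Xi=0\text{ on }\mc C,\qquad0\le\Xi\le\alpha\text{ on }\T,\qquad\Xi\ge3\alpha/4\text{ outside }\Omega .
\]
\end{lem}

\begin{proof}
Optimizing over parametrizations shows that $V(x,y)$ is the infimum of the cost $\frac12\int(|b||\dot\gamma|-b\cdot\dot\gamma)$. For $V'=V_{b'}$ the integrand is multiplied by $e^{a\psi}$. Thus $V\le V'\le e^aV$. The wells and the dominated functions are unchanged, and $b'$ satisfies (S). We need two further facts.

\begin{enumerate}
\item[(i)] If $x\in\mc C$ and $y\notin\Omega$, then $V'(x,y)\ge V(x,y)+3\alpha/4$.
\item[(ii)] If $V'(x,y)>V(x,y)$, then $W(x)+V(x,y)>c_0$, and there are $z,z'\in\mc C$ such that
\[
V'(x,z)\le V(x,y),\qquad W(z')+V'(z',y)\le W(x)+V(x,y)+\alpha .
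\]
\end{enumerate}

For (i), a path from $x$ to $y$ climbs through the layer where $\psi=1$. By \eqref{dom}, it pays at least $3w/4$ there.

For (ii), nearly minimizing paths for $V(x,y)$ meet the support of $\psi$. Let $p,p'\in\Omega$ be limit points of their first and last visits to it. Then
\[
V'(x,p)\le V(x,y),\qquad W(p')+V'(p',y)\le W(x)+V(x,y),
\]
and $W(p')>c_0$. Let $z$ be a point of a well contained in $F(p)$, and $z'$ a source of $p'$. Both lie in $\mc C$, by \eqref{dom}. Along an $\eta$-optimal path from $z'$ to $p'$, \eqref{dom} shows that $W-W(z')$ differs by at most $\eta$ from the cost paid so far. So at most $w+\eta$ is paid in the support of $\psi$. Hence $W(z')+V'(z',p')\le W(p')+\alpha$, and (ii) follows.

We now derive the contradiction \eqref{contra} three times, always with some $t\notin\Xi(\mc S)$ and $B=\mc S\setminus A$.

Suppose that $\Xi$ is not constant on $\mc C$. Choose $A=\mc S\cap\{\Xi<t\}$ so that both $A$ and $B$ meet $\mc C$. The closed sets $\{y:F(y)\cap A\ne\varnothing\}$ and $\{y:F(y)\cap B\ne\varnothing\}$ cover the connected set $\Omega(c_0)$, and both meet it. So some $y\in\Omega(c_0)$ belongs to both. A source of $y$ lies in $A$ or in $B$, whence $\Phi(A,B)=\Phi(B,A)<c_0$. By (ii), $V'=V$ at an optimal pair, and \eqref{contra} holds. Thus $\Xi$ is constant on $\mc C$, and we normalize it to vanish there.

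Suppose that $\max_{\mc S}\Xi>\alpha$. Choose $\alpha<t<\max_{\mc S}\Xi$ and $A=\mc S\cap\{\Xi<t\}\supset\mc C$. The first inequality in \eqref{contra} follows from (ii), using $z'$. The second follows from $V'\ge V$.

Suppose that $\Xi<3\alpha/4$ somewhere on $\mc S\setminus\mc C$. Choose $t<3\alpha/4$ so that $A=(\mc S\setminus\mc C)\cap\{\Xi<t\}$ is not empty. The first inequality in \eqref{contra} follows from (ii), using $z\in B$. The second follows from (i) for starting points in $\mc C$, and from $V'\ge V$ for the other points of $B$.

This proves the bounds on $\mc S$. The lower bounds extend to $\T$ by \eqref{source} and (i). The upper bound extends by applying (ii) to $y$ and one of its sources.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ties}]
For fixed $\e$, $W_\e$ depends continuously on $b$, and it depends continuously on $\e>0$. So the set $\mc L$ of drifts in $\mc R\cap\X^r$ for which $W_\e$ converges uniformly is Borel, and $W$ is a Borel function on it. For rational balls $O_i$, let $\underline W(O_i)=\inf_{O_i}W$ and $\Theta(O_i,O_j)=\inf_{O_i\times O_j}\Theta$. Consider the countably many functions on $\mc L$ of the forms
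\[
q=\underline W(O_2)-\underline W(O_1),\qquad q=[\Theta(O_1,O_3)-\underline W(O_1)]-[\Theta(O_2,O_4)-\underline W(O_2)].
\]
Let $\mc Z_{q,\psi}$ be the set of $b\in\mc L$ such that $q(b)=0$, while $q(e^{a\psi}b)\ne0$ for all $a>0$ with $e^{a\psi}b\in\mc L$.

The set $\{(a,b)\in\R\times\X^r:e^{a\psi}b\in\mc Z_{q,\psi}\}$ is coanalytic, so it has the Baire property. For each $b$ it contains at most one pair $(a,b)$. By the Kuratowski--Ulam theorem \cite{Kec}, its section at some $a$ is meager. Multiplication by $e^{a\psi}$ is a homeomorphism of $\X^r$, so $\mc Z_{q,\psi}$ is meager. It remains to show that each drift in the statement belongs to one of these sets.

At some step $k$, there are two admissible points $m,m'$ in different bottoms. Apply the construction above to the bottom $K\ni m$, with $c_1<W(m)+D_k$ so low that $m'\notin\overline\Omega$. By Proposition \ref{limit}, $m\in\mc C$. Take small balls $O_1\ni m$ and $O_2\ni m'$ on which $m$ and $m'$ minimize $W$, with $O_2\cap\Omega=\varnothing$. By Lemma \ref{deep}, on passing from $W$ to $W'$, $\underline W(O_1)$ is unchanged and $\underline W(O_2)$ increases by at least $3\alpha/4$. If $k=0$, the first form of $q$ therefore works.

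If $k\ge1$, there are $i,i'<k$ with $\Theta(m,m_i)-W(m)=\Theta(m',m_{i'})-W(m')=D_k$. In each pair the two points lie in different bottoms, so both are strictly below their communication height. For small enough balls, with $O_3\ni m_i$ and $O_4\ni m_{i'}$, the second form of $q$ thus vanishes at $b$.

The highest point of any path from $O_1$ to $O_3$ lies outside $\Omega$. So $\Theta(O_1,O_3)$ increases by at least $3\alpha/4$, while $\Theta(O_2,O_4)$ increases by at most $\alpha$. Hence $q(b')\ge\alpha/2>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s8}

For (a), remove from the elementary fields the meager set of Proposition \ref{ties}. By Proposition \ref{three} and Theorem \ref{crit}, the remaining drifts have a simple hierarchy.

For (b), remove the same meager set from $\mc R$, which is residual in $\X^1$ by Theorem \ref{robust}. By Theorem \ref{crit}, every remaining drift which satisfies (S) has a simple hierarchy.

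In a simple hierarchy the $K_k$ are distinct wells. Together with Lemma \ref{count}, this gives the value of $\mathfrak q$.

If there are finitely many wells, then (S) holds and $\mathfrak q<\infty$. By \eqref{eig}, the equation has a first time scale. If there are infinitely many wells, Lemma \ref{count} shows that every $\Re\lambda_n$ is exponentially small, so there is no first time scale. \qed

\appendix

\section{An optimal ellipsoid}

\begin{lem}\label{ell}
Let $|\cdot|_1,\dots,|\cdot|_N$ be Euclidean norms on $\R^m$. There exist a Euclidean norm $\|\cdot\|$, positive multiples $\|\cdot\|_k$ of $|\cdot|_k$, and operators $Q_k$, self-adjoint and non-negative for $\|\cdot\|$, such that
\[
\sum_{k=1}^NQ_k=\mathrm{Id},\qquad\|v\|\le\|v\|_k,\qquad\|Q_kv\|_k\le\frac mN\|v\| .
\]
\end{lem}

\begin{proof}
For $G\in SL_m(\R)$, let $\alpha_k(G)=\max_{v\ne0}|Gv|/|v|_k$. The product $\prod_k\alpha_k(G)$ diverges as $G\to\infty$, so it has a minimizer. Set $\|v\|=|Gv|$ and $\|v\|_k=\alpha_k(G)|v|_k$, and change coordinates so that $G=\mathrm{Id}$. Then $\|\cdot\|\le\|\cdot\|_k$, with equality exactly on a non-zero subspace $Y_k$.

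Let $\mc Q_k$ be the compact convex set of non-negative symmetric matrices with trace $m/N$ and range in $Y_k$. Every $Q_k\in\mc Q_k$ satisfies $\|Q_kv\|_k=\|Q_kv\|\le(m/N)\|v\|$.

Suppose that $\mathrm{Id}\notin\sum_k\mc Q_k$. All the matrices in this sum have trace $m$. By separation, there is a symmetric traceless matrix $S$ such that
\[
\sum_k\max\{Sv\cdot v:v\in Y_k,\ |v|=1\}<0 .
\]
The left-hand side is the right derivative of $\sum_k\log\alpha_k(e^{tS})$ at $t=0$. This contradicts minimality.
\end{proof}

\section{Towers}

The next lemma is a version for flows of the topological towers of \cite{BC}. Recall that $m=d-1$.

\begin{lem}\label{tower}
Let $b\in\X^\infty$, $N\ge1$, $J=5^m+m+1$ and $H=3N(J+2)$. Let $E$ be a compact set which contains no zero and no periodic point of period at most $H$. There are finitely many disjoint narrow tubes of length $N$ such that the orbit of each point of $E$ meets a base at a positive time.
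\end{lem}

\begin{proof}
Choose flat closed $m$-discs $\Sigma_1,\dots,\Sigma_n$ such that the orbit of each point of $E$ meets one of them at a time in $(-1,1)$. Take them so small that the flow for times in $[0,H]$ of each doubled disc $2\Sigma_i$ is a narrow tube. All bases will be images under the flow of balls contained in these doubled discs. In particular, an orbit cannot return to the same closed base within time $H$.

Suppose that we have disjoint tubes such that the orbit of each point of $\Sigma_1\cup\dots\cup\Sigma_{i-1}$ meets an open base at a time larger than $1$. Both properties survive a small change of the radii. After such a change, we may assume that no orbit meets the boundaries of $m+1$ different bases. Indeed, the exceptional $(m+1)$-tuples of radii are values of countably many Lipschitz maps defined on subsets of $\R^m$, so they form a null set.

Let $E_i$ be the compact set of points of $\Sigma_i$ whose orbit meets no open base during $(1,H)$. Such an orbit meets the closed bases at most $m$ times during $(1,H)$. So, for at least $5^m+1$ values of $j\in\{1,\dots,J\}$, it meets none during $[3Nj-N,3Nj+N]$. For these $j$ it is outside the existing tubes during $[3Nj,3Nj+N]$.

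By compactness, if $\varrho$ is small, every closed ball of $2\Sigma_i$ with radius $\varrho$ and center in $E_i$ has $5^m+1$ values of $j$ which work for all its points. Take the balls centered at a maximal $\varrho$-separated subset of $E_i$. Their interiors cover $E_i$, and each meets at most $5^m$ others. We can thus assign to each ball one of its values $j$ so that intersecting balls receive different values.

Add the tubes based on the images of these balls under $\phi_{3Nj}$. They are disjoint from the previous tubes. They are disjoint from each other because the flow is injective on $2\Sigma_i\times[0,H]$. This completes the induction.
\end{proof}

\end{document}
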